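\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}

\title[$A_\infty$-structures on extended coordinate rings]{$A_\infty$-structures on extended coordinate rings with intermediate cohomology}
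\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be an ample line bundle on a projective variety $X$. Polishchuk classified the minimal $A_\infty$-structures on the algebra $\bigoplus_{p,q}H^q(X,L^p)$ when only $q=0$ and $q=\dim X$ contribute, and proposed a characterization of the canonical structure beyond this case. We prove, with no vanishing assumption, that up to $A_\infty$-isomorphism the canonical structure is the only one for which a certain Massey product is nonzero. When $X$ is Cohen--Macaulay and $L$ is sufficiently ample, we classify all the remaining structures in terms of $R\Gamma(X,\OO_X)$. In characteristic zero we deduce that the proposed characterization fails for every such $X$ whose structure sheaf has intermediate cohomology.
\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be an ample line bundle on a projective variety $X$ of dimension $d\ge1$ over a field $k$. Put
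$$A=\bigoplus_{p,q\in\Z}H^q(X,L^p),\qquad R=\bigoplus_{p\ge0}H^0(X,L^p),\qquad H=H^*(X,\OO_X).$$
We refer to $q$ as the degree and to $p$ as the internal degree. Following \cite{P}, an $A_\infty$-structure $m=(m_n)$ on $A$ is called \emph{admissible} if $m_1=0$, $m_2$ is the cup product, and every $m_n$ preserves the internal degree. An $A_\infty$-isomorphism is \emph{strict} if its first component is the identity. A structure is \emph{trivial} if it is isomorphic to the one with $m_n=0$ for $n\ne2$. The minimal models of the dg-algebra
$$Q=\bigoplus_{p\in\Z}R\Gamma(X,L^p)$$
form a strict isomorphism class of admissible structures, the \emph{canonical} class.

Polishchuk \cite[Theorem 1.1]{P} treated the case in which $L$ is very ample and
\begin{equation}\label{acm}
H^q(X,L^p)=0\quad\text{for }0<q<d\text{ and all }p.
\end{equation}
He showed that the canonical structure is then the only nontrivial one, up to strict isomorphism and rescaling of the higher products, and that strict isomorphisms are unique up to homotopy. This allows one to recognize perfect complexes on $X$ inside a Fukaya category. For instance, Bai and Haney \cite{BH} use it for degenerations of Calabi--Yau manifolds with $h^{q,0}=0$ for $0<q<d$. However, \eqref{acm} excludes irregular surfaces, abelian varieties of dimension $\ge2$ and hyperk\"ahler varieties of dimension $\ge4$, whatever $L$ is. The extension to such varieties was left open in \cite{P}. It was suggested there that for smooth complex $X$ and sufficiently ample $L$ the canonical structure might be singled out by having trivial restriction to $H$.

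Our first result characterizes the canonical structure for all $X$ and $L$. Choose sections $s_0,\dots,s_d\in H^0(X,L^r)$, for some $r>0$, without common zeros. For $J=\{j_1<\dots<j_l\}\subset\{0,\dots,d\}$ and $a\in A$ set
$$m_J(a)=\sum_{\sigma\in S_l}\sgn(\sigma)\,m_{l+1}(s_{j_{\sigma(1)}},\dots,s_{j_{\sigma(l)}},a).$$
The Koszul complex of $(s_i)$ with coefficients in the $A_\infty$-module $A$ over $R$ is
$$K(m)=\textstyle\bigwedge^\bullet(k^{d+1})\otimes A,\qquad
\partial(e_I\otimes a)=\displaystyle\sum_{\emptyset\ne J\subset I}\pm\, e_{I\setminus J}\otimes m_J(a),$$
where $e_i$ has degree $-1$ and internal degree $r$. We call $m$ \emph{nondegenerate} if the cycle $1=e_\emptyset\otimes1$ is a boundary, and \emph{degenerate} otherwise. If $X$ is Cohen--Macaulay and $r$ is large, nondegeneracy is the nonvanishing of a single Massey product, namely of the number
\begin{equation}\label{massey}
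\sum_{\sigma\in S_{d+1}}\sgn(\sigma)\,m_{d+2}(s_{\sigma(0)},\dots,s_{\sigma(d)},\gamma)\in H^0(X,\OO_X)=k.
\end{equation}
Here $\gamma$ spans the line in $H^d(X,L^{-(d+1)r})$ annihilated by all $s_i$ (see Proposition \ref{formula}).

Let $G$ be the group of bigraded algebra automorphisms of $A$ that fix $R$ pointwise. It acts on admissible structures by transport.

\begin{thm}\label{main}
Let $L$ be any ample line bundle on a projective variety $X$.

\noindent (i) An admissible structure on $A$ is $A_\infty$-isomorphic to the canonical one if and only if it is nondegenerate.

\noindent (ii) The group $G$ acts simply transitively on the strict isomorphism classes of nondegenerate structures.

\noindent (iii) Let $m,m'$ be admissible, with $m'$ nondegenerate. There is an $A_\infty$-morphism $(A,m)\to(A,m')$ inducing the identity on $R$, and it is unique up to homotopy. In particular, any two strict isomorphisms between given nondegenerate structures are homotopic.
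\end{thm}

\begin{rems}
1. By (i), nondegeneracy does not depend on the sections $s_i$. No condition on the restriction of $m$ to $H$ is needed.

\noindent 2. Under \eqref{acm} one has $G=k^*$, and every degenerate structure is trivial (see the remark in \ref{degsec}). Thus Theorem \ref{main} specializes to Polishchuk's results on nontrivial structures.

\noindent 3. The group $G$ cannot be replaced by the group of rescalings $m_n\mapsto c^{n-2}m_n$. For an abelian variety $G=GL(H^1(X,\OO_X))$, and the rescalings are the scalar matrices.
\end{rems}

To describe the degenerate structures we assume that
\begin{equation}\label{suff}
H^q(X,L^p)=0\ \text{ for }q>0,\ p>0,\ \text{ and for }q<d,\ p<0.
\end{equation}
On a Cohen--Macaulay variety this holds for all large powers of an ample bundle.

For a dg-algebra $P$ let $P[\eps]=P\oplus\eps P$, where $\eps$ is a closed graded-central element of degree $-1$ and internal degree $0$, with $\eps^2=0$. A homomorphism of dg-algebras $f=\alpha+\eps\beta\colon V\to P[\eps]$ determines a square-zero extension $\wt V=V\oplus P$ of $V$:
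$$d(v,z)=(dv,\ dz+\beta(v)),\qquad (v,z)(v',z')=(vv',\ \alpha(v)z'+z\alpha(v')).$$
We write $\iota\colon P\to\wt V$ for the inclusion of the ideal.

Now let $E=Q_0=R\Gamma(X,\OO_X)$. An \emph{extension datum} $(V,f,\theta)$ consists of a dg-algebra $V$, a homomorphism $f\colon V\to E[\eps]$, and an isomorphism of graded algebras $\theta\colon H^*(\wt V)\to H$ such that $\theta\circ\iota$ is the identity on $H^d(X,\OO_X)$. Two data are \emph{equivalent} if they are connected by a chain of quasi-isomorphisms compatible with $f$ and $\theta$.

\begin{thm}\label{class}
Assume \eqref{suff}. The strict isomorphism classes of degenerate admissible structures on $A$ are in natural bijection with the equivalence classes of extension data. The structure attached to $(V,f,\theta)$ is the minimal model of $\wt C$, formed with respect to the homomorphism
$$C=V\oplus Q_{>0}[\eps]\to Q[\eps],$$
where $V$ acts on $Q_{>0}[\eps]$ through $f$. Its restriction to $H$ is the minimal model of $\wt V$.
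\end{thm}

The algebras $V$ occurring here have finite-dimensional cohomology, and extension data do not involve $L$. Moreover, under \eqref{suff} the group $G$ consists of the pairs $(g,c)\in\Aut(H)\times k^*$ such that $g$ acts by $c$ on $H^d(X,\OO_X)$. So Theorems \ref{main} and \ref{class} describe all admissible structures in terms of $d$ and $E$ alone. For smooth complex $X$ the dg-algebra $E$ is formal by Hodge theory, and the answer depends only on $d$ and the ring $H$. Theorem \ref{general} below is a version of Theorem \ref{class} for an arbitrary ample bundle on a Cohen--Macaulay variety. We do not classify degenerate structures when $X$ is not Cohen--Macaulay.

The classification shows that the characterization suggested in \cite{P} fails in every case for which it was intended, even if all $A_\infty$-isomorphisms are allowed.

\begin{thm}\label{sharp}
Assume that $k$ has characteristic zero, that \eqref{suff} holds, and that $H^q(X,\OO_X)\ne0$ for some $0<q<d$. Then there are infinitely many pairwise non-isomorphic admissible structures on $A$ whose higher products vanish on $H$.
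\end{thm}

The proof in \cite{P} rests on a computation of Hochschild cohomology. We instead regard an admissible structure as an algebra under $R$, and study its localization and its completion at the irrelevant ideal. Localization of $R$ was used to compare dg-structures by Lunts and Orlov \cite{LO}; see also \cite{BCL} for derived localization of algebras. The formalism of torsion, completion and fracture squares is standard \cite{DG,BHV}. The idea of detecting the canonical structure by a Koszul complex comes from \cite[3.2]{P}.

\medskip\noindent
{\it Conventions.} By a variety we mean a reduced scheme of pure dimension whose dualizing sheaf satisfies $\End(\omega_X)=k$. This includes all geometrically integral projective schemes, as well as reduced Cohen--Macaulay ones with $H^0(X,\OO_X)=k$. The algebra $R$ is then finitely generated, reduced and of pure dimension $d+1$, and $R_0=k$. All morphisms and homotopies preserve the internal grading. The symbol $\otimes$ means $\otimes_k$, and $\otimes_R$ is always derived.

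\section{Preliminaries}

\subsection{Admissible structures as dg-algebras}\label{models}

Let $\Alg$ be the $\infty$-category obtained from unital dg-algebras with an internal grading by inverting quasi-isomorphisms. Equivalently, it consists of the associative algebras in the derived $\infty$-category of graded vector spaces \cite[4.1.8]{HA}.

The category of $A_\infty$-algebras and homotopy classes of $A_\infty$-morphisms is equivalent to the homotopy category of non-unital dg-algebras \cite[1.3]{LH}. The homotopy category of $\Alg$ is the subcategory formed by the algebras and morphisms that are unital on cohomology \cite[5.4.3]{HA}. By Kadeishvili's theorem (see \cite[3.3]{Keller}), strict isomorphism classes of admissible structures are therefore the same as isomorphism classes of pairs $(B,\theta)$, where $B\in\Alg$ and $\theta\colon H^*(B)\to A$ is an isomorphism of bigraded algebras. We call $B$ a \emph{model} of the structure, and usually omit $\theta$.

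For a model $B$ the subalgebra $\tau_{\le0}B$ is quasi-isomorphic to $R$. Hence $\Map_{\Alg}(R,B)$ is the discrete set of graded endomorphisms of $R$. In particular, $B$ is canonically an object of the category $\Alg_R$ of algebras under $R$. For two models, $\Map_{\Alg_R}(B,B')$ is the union of those components of $\Map_{\Alg}(B,B')$ that induce the identity on $R$.

Let $\BB$ be the derived $\infty$-category of graded $R$-bimodules, with the monoidal structure $\otimes_R$. Then $\Alg_R$ is the category of algebras in $\BB$ \cite[3.4.1.7 and 4.4.1]{HA}.

\subsection{Localization and completion}

We may represent $Q$ by the \v Cech complex
$$\bigoplus_i R_{s_i}\to\bigoplus_{i<j}R_{s_is_j}\to\cdots\to R_{s_0\cdots s_d}.$$
Let $\Gamma$ be the fibre of $R\to Q$. It computes the local cohomology of $R$ at $R_{>0}$, and $\Gamma\simeq(\tau_{\ge1}Q)[-1]$. In particular, the modules $H^q(Q)$, $q>0$, are Artinian, hence torsion with respect to $R_{>0}$.

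For $Y\in\BB$ put $\wh Y=\RHom_R(\Gamma,Y)$, the graded Hom of left modules. We use the following standard facts (see \cite{DG} and \cite[Section 2]{BHV}).
\begin{itemize}
\item The maps $Y\to Q\otimes_RY$ and $Y\to\wh Y$ define exact localization functors on $\BB$. Their images consist of the \emph{local} and the \emph{complete} objects, respectively.
\item $Q\otimes_RY=0$ if and only if $H^*(Y)$ is torsion as a left module.
\item The conditions $\wh Y=0$ and $\Gamma\otimes_RY=0$ are both equivalent to $Y$ being local.
\end{itemize}
If $H^*(Y)$ is bounded below in internal degree, then $Y$ is complete. Indeed, for homogeneous $s$ of degree $l>0$ the complex $\RHom_R(R_s,Y)_p$ is the homotopy limit of $\cdots\to Y_{p-l}\to Y_p$, which is zero. So $\RHom_R(Q,Y)=0$. The same holds if $R_{>0}$ acts on $Y$ by zero.

Since $R$ need not be central in a model, some care is needed in applying these functors to algebras. Let $\cS\subset\BB$ be the full subcategory of those $Y$ for which
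$$\Gamma\otimes_RY\otimes_RQ=0=Q\otimes_RY\otimes_R\Gamma.$$
It is stable, and it contains $R$, $Q$ and all objects whose cohomology is torsion on both sides. Hence it contains all models. Let $\CC\subset\cS$ be the smallest full stable subcategory containing $R$, $Q$ and all \emph{trivial} bimodules, that is, complexes on which $R_{>0}$ acts by zero on both sides. It contains all objects with finite-dimensional cohomology.

\begin{lem}\label{loc}
(i) For an algebra $B$ in $\cS$, the map $B\to Q\otimes_RB$ is naturally a morphism in $\Alg_R$. It is universal among morphisms from $B$ to local algebras in $\cS$.

\noindent (ii) For an algebra $B$ in $\CC$, the map $B\to\wh B$ is naturally a morphism of algebras in $\CC$. It is universal among morphisms from $B$ to complete algebras in $\CC$. The following square is cartesian in $\Alg_R$:
\begin{equation}\label{fracture}
\begin{CD}
B@>>>Q\otimes_RB\\ @VVV @VVV\\ \wh B@>>>Q\otimes_R\wh B.
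\end{CD}
\end{equation}
\end{lem}

\begin{proof}
Suppose that the kernel of an exact localization of a stable monoidal $\infty$-category is a two-sided tensor ideal. By \cite[2.2.1.9]{HA} the localization is then monoidal, so it induces a localization of the category of algebras. We check that this applies in both cases.

For $Y\in\cS$ we have
$$Q\otimes_RY\simeq Q\otimes_RY\otimes_RQ\simeq Y\otimes_RQ,\qquad
\Gamma\otimes_RY\simeq\Gamma\otimes_RY\otimes_R\Gamma\simeq Y\otimes_R\Gamma.$$
It follows that $\cS$ is closed under $\otimes_R$, and that the kernels of $Q\otimes_R-$ and $\Gamma\otimes_R-$ on $\cS$ are two-sided ideals. This proves (i).

A tensor product of trivial bimodules is trivial, $Q$ annihilates trivial bimodules on either side, and $Q\otimes_RQ=Q$. So $\CC$ is monoidal. It is preserved by completion, because $\wh Q=0$ while $R$ and the trivial bimodules are complete. Completion has the same kernel as $\Gamma\otimes_R-$, so we obtain the first two assertions of (ii). Finally, the fibre of $B\to\wh B$ is local. Hence the vertical arrows in \eqref{fracture} have the same fibre.
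\end{proof}

\begin{lem}\label{dual}
Let $P\in\Alg_R$ satisfy $H^i(P)=0$ for $i<-1$. Then $\Map_{\Alg_R}(R[\eps],P)$ is discrete. Taking the image of $\eps$ identifies it with the set of elements of $H^{-1}(P)_0$ that commute with $R$. If $P$ is a local algebra in $\cS$, the same holds for $\Map_{\Alg_R}(Q[\eps],P)$.
\end{lem}

\begin{proof}
The monoidal functor $W\mapsto R\otimes W$ from complexes of vector spaces to $\BB$ has the right adjoint $Z(Y)=\RHom_{R\otimes R^{op}}(R,Y)_0$. The adjunction passes to algebras, so the space in question is
$$\Map_{\Alg}(k[\eps],Z(P))=\Map_{\Alg}(k[\eps],\tau_{\le0}Z(P)).$$
The algebra $\tau_{\le0}Z(P)$ has cohomology only in degrees $-1$ and $0$, and its $H^{-1}$ is $\Hom_{R\otimes R^{op}}(R,H^{-1}(P))_0$. Now $k[\eps]$ is the truncation $\tau_{\ge-1}$ of the free algebra $k\langle\eps\rangle$. By the universal property of truncation we may replace $k[\eps]$ by $k\langle\eps\rangle$, which gives the first claim. The second follows from Lemma \ref{loc}(i), since $Q[\eps]$ is the localization of $R[\eps]$.
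\end{proof}

In particular, the space of automorphisms of $Q[\eps]$ in $\Alg_R$ is the discrete group of substitutions $\eps\mapsto c\eps$, $c\in k^*$.

\subsection{The first higher product}

The next fact is well known (compare \cite{Lunts}). It is needed only for Theorem \ref{sharp}.

\begin{lem}\label{first}
Let $k$ have characteristic zero, and let $m,m'$ be isomorphic minimal $A_\infty$-structures on a graded algebra. Let $\ell\ge3$, and suppose that $m_i=0$ for $2<i<\ell$ and $m'_i=0$ for $2<i\le\ell$. Then $m_\ell$ is a Hochschild coboundary.
\end{lem}

\begin{proof}
After transporting $m'$ along an algebra automorphism, we have a strict isomorphism $g$ from $m$ to $m'$. Suppose that $g_i=0$ for $1<i<j$, where $2\le j<\ell-1$. The equation for $g$ in arity $j+1$ says that $g_j$ is a Hochschild cocycle. So the coderivation $D$ of the bar construction defined by $g_j$ commutes with the one defined by $m_2$. Replace $g$ by $\exp(-D)\circ g$, and $m'$ by its conjugate under $\exp(-D)$. The hypothesis on $m'$ persists, and now $g_j=0$. We may therefore assume that $g_i=0$ for $1<i<\ell-1$. The equation in arity $\ell$ then gives $m_\ell=\pm\delta g_{\ell-1}$.
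\end{proof}

\section{Calculations}

\subsection{The comparison morphism}

\begin{prop}\label{compare}
For every model $B$ there is a morphism $\Phi_B\colon B\to Q$ in $\Alg$ inducing the identity on $R$. It is unique up to homotopy.
\end{prop}

\begin{proof}
The cone of $R\to B$ has torsion cohomology, so $Q\otimes_RR\to Q\otimes_RB$ is an isomorphism. Since $Q$ is local, Lemma \ref{loc}(i) gives $\Map_{\Alg_R}(B,Q)\simeq\Map_{\Alg_R}(R,Q)$. The latter space is contractible.
\end{proof}

Thus an admissible structure $m$ determines an algebra endomorphism $\phi_m=H^*(\Phi_B)$ of $A$, which fixes $R$ and depends only on the strict isomorphism class of $m$. Put $M=H^d(Q)$. Its graded dual is $\bigoplus_pH^0(X,\omega_X\otimes L^p)$, so the degree zero endomorphisms of the $R$-module $M$ form the ring $\End(\omega_X)=k$. Hence $\phi_m$ acts on $M$ by a scalar $\lambda(m)$.

The next lemma shows that this scalar controls the invertibility of $\phi_m$. Let $\Delta$ be the graded $k$-dual of $\Gamma$. By local duality over $k[s]=k[s_0,\dots,s_d]$, it is $\RHom_{k[s]}(R,k[s])[d+1]$ up to a twist. So $\Delta$ is a dualizing complex for $R$. As $R$ has pure dimension, $H^{-d-1}(\Delta)$ has full support. We refer to \cite[Chapter V]{RD} for dualizing complexes and local duality.

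\begin{lem}\label{rigid}
Let $g\colon\Delta\to\Delta'$ be a morphism in the derived category of $R$-modules. Suppose that $H^i(\Delta')$ is abstractly isomorphic to $H^i(\Delta)$ for every $i$, and that $H^{-d-1}(g)$ is invertible. Then $g$ is an isomorphism.
\end{lem}

\begin{proof}
Suppose not, and let $\fp$ be a minimal prime in the support of the cone of $g$. The local ring $(S,\fn)=(R_\fp,\fp R_\fp)$ is reduced and equidimensional. If $\dim S\le1$, then $S$ is Cohen--Macaulay. In that case $\Delta_\fp$, and hence $\Delta'_\fp$, is concentrated in degree $-d-1$, so $g_\fp$ is invertible. Therefore $\dim S\ge2$.

It follows that $H^0_\fn(S)=0$ and that $H^1_\fn(S)$ has finite length. Indeed, $H^1_\fn(S)$ is the Matlis dual of a cohomology module of $\Delta_\fp$. The localization of that module at a prime $\fq\ne\fn$ has Matlis dual $H^{1-\dim S/\fq}_{\fq}(S_\fq)$. This could be nonzero only if $\dim S/\fq=1$ and $\fq$ were a minimal prime, which is impossible.

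Applying $\RHom_S(-,\Delta_\fp)$ to $g_\fp$, we get an exact triangle
$$F\to S\to T\to F[1],$$
where $T\ne0$ has cohomology of finite length. By local duality, the hypothesis on $\Delta'$ gives abstract isomorphisms
\begin{equation}\label{abstract}
H^i_\fn(F)\cong H^i_\fn(S)\quad\text{for all }i.
\end{equation}
These modules vanish for $i\le0$, and $H^i_\fn(T)=H^i(T)$. So the long exact sequence shows that $H^i(T)=0$ for $i<0$. Consequently $S\to T$ factors through the finite length module $H^0(T)$, and induces zero on $H^1_\fn$. We obtain an exact sequence
$$0\to H^0(T)\to H^1_\fn(F)\to H^1_\fn(S)\to0.$$
Comparing lengths, we find that $H^0(T)=0$.

Thus $S\to T$ is zero, and $F\simeq S\oplus T[-1]$. Now \eqref{abstract} gives
$$H^i_\fn(S)\cong H^i_\fn(S)\oplus H^{i-1}(T).$$
An Artinian module is not isomorphic to a proper submodule of itself. Hence $T=0$, a contradiction.
\end{proof}

\subsection{Koszul complexes and Massey products}

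Let $K$ be the Koszul complex of $s_0,\dots,s_d$ over $R$. If $B$ is a model of $m$, then $K(m)$ computes $K\otimes_RB$. Since the $s_i$ have no common zeros, $K\otimes_RQ=0$.

\begin{prop}\label{equiv}
Let $B$ be a model of $m$. The following conditions are equivalent: (a) $\lambda(m)\ne0$; (b) $\Phi_B$ is an isomorphism; (c) $m$ is nondegenerate.
\end{prop}

\begin{proof}
Clearly (b) implies (a) and (c). If (a) holds, we apply Lemma \ref{rigid} to the graded dual of $(\tau_{\ge1}B)[-1]\to(\tau_{\ge1}Q)[-1]=\Gamma$ and obtain (b).

Assume (c). Then $B\to K\otimes_RB$ is zero in the derived category of right $B$-modules. Tensor it over $B$ with the left $B$-module $Y=B\otimes_RK$. We see that the natural map
\begin{equation}\label{null}
Y\to K\otimes_RY
\end{equation}
is zero on cohomology. The Koszul homology of $R$, and that of an Artinian module, is finite-dimensional. So $H^*(Y)$ is finite-dimensional. Suppose that it is nonzero, and let $p$ be its lowest internal degree. The cone of \eqref{null} is an iterated extension of the complexes $Y(-jr)[j]$ with $j\ge1$, so it is acyclic in internal degree $p$. Thus \eqref{null} is a quasi-isomorphism in internal degree $p$, a contradiction. Hence $Y=0$.

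The cone $T$ of $\Phi_B$ has torsion cohomology, and we have shown that $T\otimes_RK=0$. On a nonzero complex with torsion cohomology, multiplication by $s_i$ is not invertible, so its cone is again nonzero with torsion cohomology. Applying this to $s_0,\dots,s_d$ in turn, we conclude that $T=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) A nondegenerate structure is isomorphic to the canonical one by Proposition \ref{equiv}. Conversely, an isomorphism $B\to Q$ carries $(s_i)$ to another system of sections without common zeros. The Koszul complex of that system with coefficients in $Q$ is acyclic. So $K\otimes_RB=0$, and $m$ is nondegenerate.

(ii) By Proposition \ref{equiv}, $m\mapsto\phi_m$ maps the nondegenerate strict classes to $G$. Transporting $m$ along $g\in G$ replaces $\phi_m$ by $\phi_mg^{-1}$. If $\phi_m=\phi_{m'}$, then $\Phi_{B'}^{-1}\Phi_B$ induces the identity on $A$, so $m$ and $m'$ are strictly isomorphic. Thus the map is an equivariant bijection.

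(iii) As $\Phi_{B'}$ is an isomorphism inducing the identity on $R$, this follows from Proposition \ref{compare} and \ref{models}.
\end{proof}

\begin{prop}\label{formula}
Suppose that $H^q(X,L^{-jr})=0$ for all $q<d$ and $j>0$. Then the elements of $H^d(X,L^{-(d+1)r})$ annihilated by all $s_i$ form a line. This line has a generator $\gamma$ such that \eqref{massey} equals $\lambda(m)$ for every admissible $m$.
\end{prop}

\begin{proof}
Put $I=\{0,\dots,d\}$. In internal degree $0$, the only term of $K(m)$ of negative degree is $e_I\otimes H^d(X,L^{-(d+1)r})$, in degree $-1$. On this term the vanishing hypothesis gives
$$\partial(e_I\otimes\gamma)=\sum_i\pm\, e_{I\setminus i}\otimes s_i\gamma\ \pm\ e_\emptyset\otimes m_I(\gamma).$$
For a canonical structure $m^{\rm can}$ the complex is acyclic. So $m_I^{\rm can}$ maps the common annihilator of the $s_i$ isomorphically onto $k$. Choose $\gamma$ with $m_I^{\rm can}(\gamma)=1$. The comparison morphism induces a chain map $K(m)\to K(m^{\rm can})$ which fixes $1$ and sends $e_I\otimes\gamma$ to $\lambda(m)e_I\otimes\gamma$. Hence $m_I(\gamma)=\lambda(m)$.
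\end{proof}

\subsection{Degenerate structures}\label{degsec}

In this subsection we assume that there is an integer $p_0\le0$ with
$$H^q(X,L^p)=0\quad\text{for }q<d,\ p<p_0.$$
By Serre duality, such an integer exists for every ample $L$ if $X$ is Cohen--Macaulay. Consider triples $(C,f,\theta)$ of the following kind:
\begin{itemize}
\item $C$ is a dg-algebra with an internal grading, acyclic in internal degrees $<p_0$;
\item $f=\alpha+\eps\beta\colon C\to Q[\eps]$ is a homomorphism;
\item $\theta\colon H^*(\wt C)\to A$ is an isomorphism of bigraded algebras, which on $H^0$ is induced by $\wt C\to C\xrightarrow{\alpha}Q$, and $\theta\circ\iota$ is the identity on $M$.
\end{itemize}
Equivalence is defined as for extension data.

\begin{thm}\label{general}
The assignment $(C,f,\theta)\mapsto(\wt C,\theta)$ is a bijection from the equivalence classes of triples to the strict isomorphism classes of degenerate admissible structures.
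\end{thm}

\begin{proof}
\emph{Step 1: the square of a triple.} Let $B=\wt C$. The map $B\to Q$ given by $\alpha$ induces the identity on $R$, so it is $\Phi_B$. It kills $\iota(Q)$, so $\lambda=0$ and $B$ is degenerate.

Form $\wt{Q[\eps]}$ using the identity map of $Q[\eps]$. It surjects onto $Q[\eps]$, and $q\mapsto(q,0)$ is a quasi-isomorphism $Q\to\wt{Q[\eps]}$. Since $B=C\times_{Q[\eps]}\wt{Q[\eps]}$, we obtain a cartesian square in $\Alg$
\begin{equation}\label{square}
\begin{CD}
B@>{\Phi_B}>>Q\\ @VVV @VVV\\ C@>f>>Q[\eps]
\end{CD}
\end{equation}
whose right arrow is the inclusion. The morphism $R\to B$ makes it a square in $\Alg_R$, with the standard structure on the right column.

The object $\tau_{[1,d-1]}B$ has finite-dimensional cohomology, concentrated in internal degrees $\ge p_0$. Consider the triangles of bimodules
\begin{equation}\label{triangles}
R\to B\to\tau_{\ge1}B,\qquad \tau_{[1,d-1]}B\to\tau_{\ge1}B\to M[-d],
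\end{equation}
which exist for every model. Taken for the model $Q$, they show that $M\in\CC$. It follows that every model lies in $\CC$. By \eqref{square}, so does $C$.

Now $C$ is complete, because its cohomology is bounded below in internal degree. The fibre of $B\to C$ is $Q$, which is local. Hence $C=\wh B$. The fibre of $f$ is that of $\Phi_B$ and has torsion cohomology, so $f$ is the localization of $C$. Therefore \eqref{square} is the square \eqref{fracture} of $B$.

\emph{Step 2: injectivity.} Suppose that two triples give strictly isomorphic structures. An isomorphism $B\to B'$ compatible with $\theta$ and $\theta'$ is a morphism in $\Alg_R$. By Step 1 and Lemma \ref{loc}, it extends to an isomorphism of the squares \eqref{square}.

On the right column this is an automorphism of the arrow $Q\to Q[\eps]$ in $\Alg_R$. Since $Q$ is the initial local algebra in $\cS$, Lemma \ref{dual} identifies this automorphism with $\eps\mapsto c\eps$ for some $c\in k^*$. So $B\to B'$ is induced by an isomorphism $(C,\alpha+c\eps\beta)\simeq(C',f')$ over $Q[\eps]$, together with multiplication by $c$ on the ideal $Q$. The condition on $M$ imposed on $\theta$ and $\theta'$ forces $c=1$. An isomorphism over $Q[\eps]$ in $\Alg$ is represented by a chain of quasi-isomorphisms over $Q[\eps]$. Hence the triples are equivalent.

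\emph{Step 3: surjectivity.} Let $B$ be a model of a degenerate structure, and put $C=\wh B$. Since $\wh Q=0$, the completion of $\tau_{\ge1}Q$ is $R[1]$. The triangles \eqref{triangles} for $Q$ then show that $\wh M$ is acyclic in internal degrees $<p_0$. The triangles for $B$ show the same for $C$.

Put $\Theta(Y)=Q\otimes_R\wh Y$. This exact functor sends $R$ to $Q$. It kills $Q$ and all objects with finite-dimensional cohomology. By \eqref{triangles},
$$\Theta(\tau_{\ge1}B)\simeq\Theta(M[-d])\simeq\Theta(\tau_{\ge1}Q)\simeq Q[1].$$
Under these identifications $\Theta(\tau_{\ge1}\Phi_B)$ is multiplication by $\lambda$, which is zero by Proposition \ref{equiv}. The connecting morphism $\tau_{\ge1}B\to R[1]$ factors through $\tau_{\ge1}\Phi_B$, so $\Theta$ sends it to zero. Hence
$$Q\otimes_RC=\Theta(B)\simeq Q\oplus Q[1]$$
as a bimodule, the first summand being included by the algebra morphism $\Theta(R)\to\Theta(B)$.

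By Lemma \ref{dual} there is a morphism $Q[\eps]\to\Theta(B)$ in $\Alg_R$ sending $\eps$ to the element $1$ of the second summand. Its effect on cohomology is $A$-linear and takes $1,\eps$ to the generators of the two summands. More precisely, it is the identity on $Q$, and on the quotient $Q[1]$ it is the bimodule endomorphism given by $1\in\Hom_\BB(Q,Q)=\Hom_\BB(R,Q)=k$. So it is an isomorphism.

The square \eqref{fracture} now takes the form \eqref{square}. Choose a cofibrant representative of $C$, so that the bottom arrow is a homomorphism $f$. We get $B\simeq\wt C$, and hence an isomorphism $\theta$ satisfying the condition on $H^0$. The map $\theta\circ\iota\colon M\to M$ is $R$-linear, so it is a scalar. It is bijective in internal degrees $<p_0$, where $C$ is acyclic, and $M_p\ne0$ for $p\ll0$. So the scalar is nonzero, and we can make it $1$ by rescaling $\beta$.
\end{proof}

\begin{rem}
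Under \eqref{acm} one has $\tau_{\ge1}B=M[-d]=\Gamma[1]$. For degenerate $B$ this gives $\wh B\simeq R\oplus R[1]$, and then $\wh B\simeq R[\eps]$ by Lemma \ref{dual}. By \eqref{fracture}, all degenerate structures are therefore isomorphic. The structure without higher products is degenerate, so they are all trivial, in agreement with \cite{P}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{class}]
We apply Theorem \ref{general} with $p_0=0$. The internal degree zero part of a triple $(C,f,\theta)$ is an extension datum. By \eqref{suff}, $\Phi_B$ is a quasi-isomorphism in positive internal degrees. By \eqref{square}, so is $f$. Thus there are natural quasi-isomorphisms over $Q[\eps]$
$$C\longleftarrow C_{\ge0}\longrightarrow C_0\oplus Q_{>0}[\eps].$$
Moreover, $\theta$ is determined by $\alpha$ in positive internal degrees and by $\iota$ in negative ones. So the triple is determined, up to equivalence, by the extension datum.

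Conversely, let $(V,f,\theta_0)$ be an extension datum and let $C=V\oplus Q_{>0}[\eps]$. Then $\alpha$ identifies the algebra $H^0(\wt C)$ with $R$, and $\iota$ identifies the $R$-bimodule $M$ with $H^d(\wt C)$. In internal degree zero these identifications agree with $\theta_0$. The remaining cohomology of $\wt C$ lies in internal degree zero and in degrees $0<q<d$. Its products with classes of nonzero internal degree vanish for degree reasons, both in $H^*(\wt C)$ and in $A$. The same is true of products of two classes in $M$. Hence $\theta_0$ extends to an algebra isomorphism $\theta$ of the required kind.
\end{proof}

We also need to control isomorphisms that are not strict. Choose $Q$ so that the group $\Aut(R)$ of graded automorphisms acts on it; for example, use the Godement resolution.

\begin{cor}\label{nonstrict}
Assume \eqref{suff}. Suppose that extension data $(V,f,\theta)$ and $(V',f',\theta')$ give $A_\infty$-isomorphic structures. Then there are $\sigma\in\Aut(R)$, $c\in k^*$ and an isomorphism $u\colon V\to V'$ in $\Alg$ such that $f'u$ is homotopic to $\sigma_cf$. Here $\sigma_c$ acts on $E$ by $\sigma$ and sends $\eps$ to $c\eps$.
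\end{cor}

\begin{proof}
Let $\sigma$ be the automorphism of $R$ induced by an isomorphism $B\to B'$. Precompose $R\to B$ with $\sigma^{-1}$, and compose the horizontal arrows of \eqref{square} with $\sigma$. Then $B\to B'$ is an isomorphism in $\Alg_R$. The argument of Step 1 identifies the modified square with \eqref{fracture}. As in Step 2, we get an isomorphism of squares which is $\eps\mapsto c\eps$ on the right column. Now take internal degree zero.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

Since $k$ has characteristic zero, we can take for $Q$ the Thom--Sullivan totalization of the Godement resolution. Then $E$ is graded-commutative and carries an action of $\Aut(R)$.

It suffices to construct infinitely many extension data, with $\wt V$ formal, no two of which are related as in Corollary \ref{nonstrict}. Indeed, a strict isomorphism removing the higher products on $H$ extends to $A$: let its higher components vanish whenever an argument has nonzero internal degree.

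\medskip\noindent\emph{Notation.}
We specify $V$ as a finite-dimensional augmented minimal $A_\infty$-algebra, by giving the dual $\Omega$ of its bar construction. This is a completed free graded algebra, whose differential has no constant or linear terms. A generator $x$ is dual to an element $x^*\in V$ of degree $1-\deg x$.

Unital $A_\infty$-morphisms $f\colon V\to E[\eps]$ are the solutions of $df+f^2=0$ of degree $1$ in $\Omega^+\wh\otimes E[\eps]$, where $\Omega^+$ is the augmentation ideal. They become homomorphisms when $V$ is replaced by its bar-cobar resolution. Homotopies correspond to gauge transformations by elements of $1+(\Omega^+\wh\otimes E[\eps])^0$ (see \cite[Chapter 1]{LH}). The algebra $\wt V$ can be computed without passing to the resolution. It is the $A_\infty$-algebra $V\oplus E$, in which $E$ is a square-zero ideal with the bimodule structure given by $\alpha$, and the $E$-components of the products of elements of $V$ are given by $\beta$.

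Let $N=\bigoplus_{0<q<d}H^q$, so that $N\ne0$. Choose homogeneous bases $(a_i)$ of $N$ and $(b_j)$ of $H^d$. We use the same letters for representing cocycles in $E$. The dual of the bar construction of the algebra $H$ is
$$\Omega_H=k\langle\!\langle x_i,y_j\rangle\!\rangle,\qquad \deg x_i=1-\deg a_i,\quad\deg y_j=1-d.$$
Its differential is defined by $d\tau+\tau^2=0$, where $\tau=\sum x_i\otimes a_i+\sum y_j\otimes b_j$. The elements $dx_i$ and $W_j:=dy_j$ are quadratic expressions in the $x$'s. They are linear combinations of graded commutators, because $H$ is graded-commutative and $\tau^2=\frac12[\tau,\tau]$.

Our starting point is the algebra
$$\Omega=k\langle\!\langle x_i,\xi_i,t\rangle\!\rangle,\qquad\deg\xi_i=2-\deg a_i,\quad\deg t=2,$$
with $dx_i$ as in $\Omega_H$ and $d\xi_i=dt=0$, together with the morphism
\begin{equation}\label{fzero}
f_0=t\otimes\eps+\sum_i\xi_i\otimes\eps a_i+\sum_jW_j\otimes\eps b_j.
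\end{equation}
In $\wt V$ the differential sends $t^*$ and $\xi_i^*$ to $\pm1\in E$ and $\pm a_i\in E$. So the cohomology has a basis represented by $1\in V$, the $x_i^*$ and the $b_j$. These elements span an $A_\infty$-subalgebra, dual to $k\langle\!\langle x_i,y_j\rangle\!\rangle$ with the differential
\begin{equation}\label{sub}
x_i\mapsto (dx_i)|_{t=\xi=0},\qquad y_j\mapsto\pm W_j|_{t=\xi=0}.
\end{equation}
The sign does not depend on $j$. Thus $\wt V\simeq H$, and after changing the sign of $\beta$ if necessary we get an extension datum. Formula \eqref{sub} remains valid if we alter the $dx_i$ or the cocycles $W_j$, keeping $d\xi_i=dt=0$ and the shape of \eqref{fzero}.

We now modify this datum in a way that depends on an odd integer $n\ge3$. If $N\ne H^1$, choose $i$ with $q=\deg a_i\ge2$ and put $\pi=\xi_i^2t^{q-2}$. This is a cocycle of degree $0$. There are three cases.

\medskip\noindent\emph{Case 1: $N=H^1$ is one-dimensional.}
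We drop the index $i$. Here $dx=0$, all $W_j$ vanish, and $a^2=0$ in $E$. Put
$$d\xi=x^nt-tx^n,\qquad f=f_0+x^n\otimes a.$$
Then $f^2=(tx^n-x^nt)\otimes\eps a$, so $df+f^2=0$. The cohomology of $\wt V$ has the same basis as before. The elements $1$ and $x^*$ span an $A_\infty$-subalgebra equal to $k[a]/(a^2)$, with no higher products. So $H^*(\wt V)\cong H$, and we have an extension datum. For degree reasons, the only possible higher products in a strictly unital minimal model of $\wt V$ are $m_l(a,\dots,a)$. The first nonzero one would obstruct the existence of the morphism from $k[a]/(a^2)$. Hence $\wt V$ is formal.

\medskip\noindent\emph{Case 2: we are not in Case 1, and a nonzero homogeneous element of $N$ annihilates $H^{>0}$.}
Take this element as $a_1$. Then $x_1$ occurs in none of the $dx_i$ and $W_j$. If $N=H^1$, then $\dim N\ge2$ and all $dx_i$ vanish; in this situation put $\pi=x_2$. Replace $dx_1$ by
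$$dx_1+\pi^n\xi_1,$$
and keep $f=f_0$. Since $x_1$ does not occur in any differential or in $f_0$, we still have $d^2=0$ and $df+f^2=0$. By \eqref{sub} we get an extension datum with $\wt V\simeq H$.

\medskip
In Cases 1 and 2 the algebras $V$ for different $n$ have the same product $m_2$. Each has exactly one higher product $m_\ell$, where $\ell$ is the length of the added term and increases with $n$. We claim that $m_\ell$ is not a Hochschild coboundary.

Let $v_1,\dots,v_\ell\in V$ be dual to the letters of a monomial in the added term. These letters do not occur in the quadratic part of the differential. So the $v_i$ are annihilated by the augmentation ideal of $V$, and every coboundary takes $(v_1,\dots,v_\ell)$ into $kv_1+kv_\ell$. But $m_\ell(v_1,\dots,v_\ell)$ is $\pm\xi^*$ in Case 1 and $\pm x_1^*$ in Case 2, and these do not lie in that span. This proves the claim. By Lemma \ref{first} the algebras $V$ are pairwise non-isomorphic, which settles these two cases.

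\medskip\noindent\emph{Case 3: no nonzero homogeneous element of $N$ annihilates $H^{>0}$.}
An element of highest degree in $N$ then has a nonzero product lying in $H^d$. So we may assume that $W_1\ne0$. If $N=H^1$, this forces $d=2$; in this situation put $\pi=W_1$. Keep the original differential on $\Omega$, and set
$$f_n=f_0+W_1\pi^n\otimes\eps b_1.$$
In \eqref{sub}, the image of $y_1$ is multiplied on the right by $1+\bar\pi^n$, where $\bar\pi=\pi|_{t=\xi=0}$ is a cocycle of degree zero. The change of generator $y_1\mapsto y_1(1+\bar\pi^n)^{-1}$ removes this factor. So again we have an extension datum with $\wt V\simeq H$.

To distinguish these data, let $\Omega_\natural$ be the quotient of $\Omega^+$ by the closure of the span of graded commutators. Its cohomology is graded by word length. Each $f_n$ is a cocycle and defines a class $[f_n]\in H^*(\Omega_\natural)\otimes H[\eps]$. This class is gauge invariant. Indeed, $E[\eps]$ is graded-commutative, so the transformation $f\mapsto gfg^{-1}-dg\,g^{-1}$ changes the image of $f$ in $\Omega_\natural\wh\otimes E[\eps]$ by $-d\log g$. The $W_j$ vanish in $\Omega_\natural$. Hence the component of $[f_n]$ along $\eps H^d$ is
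\begin{equation}\label{invariant}
[W_1\pi^n]\otimes\eps b_1.
\end{equation}

We check that \eqref{invariant} is nonzero. Suppose first that $\pi$ is a monomial in $t$ and the $\xi_i$. Consider a cyclic word in which the $x$'s form a single nonempty block and some other letter occurs. It has a unique representative beginning with that block, and it is nonzero in $\Omega_\natural$. The differential raises the number of $x$'s by one and leaves the other letters alone. So if $W_1\pi^n$ were exact in $\Omega_\natural$, we would have $W_1=dz$ for a linear combination $z$ of the $x_i$ of degree $1-d$. There is no such $z$, since $\deg x_i>1-d$.

Suppose next that $N=H^1$ and $\pi=W_1$. Then the differential of $\Omega$ is zero, and $W_1=\sum_{i<j}c_{ij}[x_i,x_j]$ with, say, $c_{12}\ne0$. Substitute the $2\times2$ matrix units $e_{12},e_{21}$ for $x_1,x_2$, and zero for the other generators. As $n$ is odd, $W_1^{n+1}$ becomes a matrix of trace $2c_{12}^{n+1}\ne0$. So it is nonzero in $\Omega_\natural$.

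Finally, suppose that $f_{n'}u$ is homotopic to $\sigma_cf_n$, as in Corollary \ref{nonstrict}. Modulo $\eps$, both $f_n$ and $f_{n'}$ are the augmentation of $V$ followed by the unit $k\to E$. This unit has a left inverse in the homotopy category, because $H^{>0}$ is an ideal in a strictly unital minimal model of $E$. Therefore $u$ preserves the augmentation up to homotopy, and is represented by a continuous automorphism of $(\Omega,d)$ preserving $\Omega^+$. Such an automorphism preserves the length filtration on $H^*(\Omega_\natural)$, while $\sigma_c$ acts on $\eps H^d$ by a linear automorphism. So the nonzero classes \eqref{invariant} for $n$ and $n'$ have the same length, and $n=n'$. \qed

\end{document}
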